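\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\Rexp}{\RR_{\mathrm{exp}}}
\newcommand{\Ranexp}{\RR_{\mathrm{an},\mathrm{exp}}}

\title[Definable solvable Lie groups]{A short proof of the characterization of definable solvable Lie groups}
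\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Conversano, Onshuus and Starchenko
describing the solvable Lie groups that are definable in o-minimal
expansions of the real field. The proof uses classical Lie theory and only
the first properties of definable groups.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Pillay \cite{Pi}, definability in an o-minimal expansion of
the real field forces a group to be a Lie group. Conversano, Onshuus and
Starchenko \cite[Theorem 5.4]{COS} determined which solvable Lie groups $G$
arise in this way, up to Lie isomorphism. They are those having a closed
normal subgroup $H$ that is connected, torsion-free and completely solvable,
with $G/H$ compact, and all of them arise already in $\Ranexp$. Later
$\Ranexp$ was replaced by $\Rexp$, for connected groups by Onshuus and Post
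\cite{OP}, and in general by Conversano, Onshuus and Post \cite{COP}. Both
papers go beyond solvable groups, and both take the theorem of \cite{COS} as
an input.

Here we give a simpler proof of this theorem, with $\Rexp$ and without
assuming that $G$ is connected (see Theorem \ref{main}).

\medskip

In \cite{COS} the necessity of the condition comes from the structure theory
of definable groups. The subgroup $H$ is provided by \cite{CP}, which depends
on the Peterzil--Steinhorn theorem \cite{PS}. Its complete solvability is
then derived from the definability of commutator subgroups \cite{BJO}, the
analysis of centerless and of linear definable groups \cite{PPS,PPS2}, the
growth dichotomy \cite{MS}, and a fixed point lemma. We use none of these
results. Instead we observe that if $Y$ lies in an abelian ideal, then
$\Ad(\exp tY)=1+t\ad Y$, and consequently the commutators $[g,\exp tY]$ form
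a \emph{definable} one-parameter subgroup. By o-minimality such a subgroup
is trivial or a closed copy of $\RR$. A short induction and linear algebra
then produce $H$.

For sufficiency we keep the plan of \cite{COS}, which is to represent $H$ by
real triangular matrices. The main step there is an argument of Vinberg that
uses algebraic hulls and the structure of solvable algebraic groups. We
replace it by the subtraction of a character from each indecomposable
summand of a faithful representation. The compact quotient is treated by the
device of \cite[Fact 1.1]{COP}.

The argument of \cite{COS} also shows that torsion-free groups definable in
\emph{arbitrary} o-minimal structures are completely solvable. The theorem
on Lie groups does not need this, and we do not reprove it. The comparisons
above concern \cite{COS,OP,COP}; we have not compared our proof with the
treatment in the recent monograph \cite{CO}.

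\subsection{The structure of the paper}

Section \ref{prelim} lists the standard facts that we quote. Section
\ref{exp} shows that the law of a connected torsion-free completely solvable
Lie group is definable in exponential coordinates (see Theorem \ref{law}).
Section \ref{nec}, which is independent of Section \ref{exp}, proves
necessity (see Theorem \ref{necessity}). Section \ref{ext} adds the compact
quotient and completes the proof.

\section{Preliminaries}\label{prelim}

\subsection{Lie groups and Lie algebras}

Lie groups and Lie algebras are real, representations are finite
dimensional, and Lie subgroups are closed. The Lie algebras of $G,H,P,\dots$
are $\fg,\fh,\fp,\dots$. We write $G^0$ for the identity component of $G$,
and $[g,y]=gyg^{-1}y^{-1}$.

\begin{definition}
A Lie algebra $\fg$ is \emph{completely solvable} if it has ideals
$0=\fg_0\subset\fg_1\subset\dots\subset\fg_n=\fg$ with $\dim\fg_j=j$ (a
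\emph{complete flag of ideals}). The same term applies to the connected Lie
groups with such a Lie algebra.
\end{definition}

This property passes to subalgebras and quotients. We use Lie's theorem in
the following form (see \cite[Theorem 1.25, Corollaries 1.29 and 1.30]{Kn}).

\begin{fact}\label{lie}
Let a solvable Lie algebra $\fg$ act on a vector space over $F=\RR$ or
$\CC$, with all eigenvalues in $F$. Then it acts by upper triangular
matrices in some basis. In particular, $\fg$ is completely solvable if and
only if every $\ad X$, $X\in\fg$, has only real eigenvalues.
\end{fact}

\begin{fact}[Ado; see {\cite[Appendix B]{Kn}}]\label{ado}
Every Lie algebra has a faithful representation.
\end{fact}

We also need two facts about compact groups. The first is due to Iwasawa
\cite{Iw} and is proved by averaging a cocycle (see \cite[Chapter III,
Theorem 2.3]{Ho}). For the second see \cite[Corollary 4.22]{Kn} and
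\cite[Chapter 3, \S4]{OV}.

\begin{fact}\label{iwasawa}
If $A\cong\RR^k$ is a closed normal subgroup of a Lie group $L$ and $L/A$ is
compact, then $L=A\rtimes K$ for some compact subgroup $K$.
\end{fact}

\begin{fact}\label{compact}
Every compact Lie group has a faithful real representation, and every
compact subgroup of $\GL_n(\RR)$ is a real algebraic set.
\end{fact}

\subsection{Definable groups}

Definability is with parameters. The structure $\Rexp$ is the real field
with the exponential function, and $\Ranexp$ is its expansion by restricted
analytic functions. The latter is o-minimal \cite{DMM}.

The next fact contains all that we use about definable groups. For (1)--(4)
see \cite{Pi} and \cite[Section 2]{PPS}; item (5) is definable choice
\cite[Chapter 6, \S1]{vdD}.

\begin{fact}\label{basic}
Let $G$ be a group definable in an o-minimal expansion of the real field.
\begin{enumerate}
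\item $G$ has a canonical Lie group structure. If $G$ is a submanifold of
some $\RR^m$ with smooth group operations, this is the given structure.
\item Definable homomorphisms are smooth, and definable subgroups are Lie
subgroups; in particular they are closed.
\item $G^0$ is definable and has finite index in $G$.
\item The adjoint representation $\Ad\colon G\to\GL(\fg)$ is definable.
\item If $N$ is a definable normal subgroup, then $G/N$ can be identified
with a definable group so that the quotient map is definable.
\end{enumerate}
\end{fact}

A smooth bijective homomorphism between Lie groups with finitely many
components is a Lie isomorphism. So the image of a definable homomorphism
$f$ on $G$ is Lie isomorphic to the Lie quotient $G/\ker f$.

\section{Torsion-free completely solvable groups are definable in exponential coordinates}\label{exp}

Let $\ft_n$ be the Lie algebra of real upper triangular $n\times n$
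matrices, and let $T_n^+$ be the group of those with positive diagonal.

The first lemma is known: see \cite[Lemma 3.1]{COS}, or \cite{Ba} for
arbitrary fields. Shifting weights by a character, as we do in the proof, is
a familiar device in connection with Ado's theorem.

\begin{lemma}\label{triangular}
Every completely solvable Lie algebra $\fh$ embeds in some $\ft_n$.
\end{lemma}

\begin{proof}
Let $\rho$ be an indecomposable representation of $\fh$ on a complex vector
space $V\neq0$, and fix $X\in\fh$. Write $V=\bigoplus V_\lambda$ and
$\fh=\bigoplus\fh_a$ as sums of generalized eigenspaces of $\rho(X)$ and of
$\ad X$; all the $a$ are real. Iterating the identity
\[
(\rho(X)-a-\lambda)\rho(Y)v=\rho\bigl((\ad X-a)Y\bigr)v+\rho(Y)(\rho(X)-\lambda)v
\]
gives $\rho(\fh_a)V_\lambda\subseteq V_{a+\lambda}$. Hence $V$ is the direct
sum of the submodules $\bigoplus_{\im\lambda=c}V_\lambda$, $c\in\RR$, and
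only one of them can be nonzero. So all eigenvalues of $\rho(X)$ have the
same imaginary part, which must be
\[
\mu(X)=\frac{\im\tr\rho(X)}{\dim_\CC V}.
\]
The linear form $\mu\colon\fh\to\RR$ vanishes on $[\fh,\fh]$. Therefore
$\rho'=(\rho-i\mu)\oplus\mu$ is a representation of $\fh$ on $V\oplus\CC$.
It has only real eigenvalues, and $\ker\rho'\subseteq\ker\rho$.

Now take a faithful complex representation of $\fh$ (Fact \ref{ado}), write
it as a direct sum of indecomposable ones, and replace each summand $\rho$
by $\rho'$. The result is faithful and has only real eigenvalues, also when
regarded as a real representation. Apply Fact \ref{lie} with $F=\RR$.
\end{proof}

As in \cite[Section 3]{COS}, definability comes from the Jordan
decomposition.

\begin{lemma}\label{log}
The map $X\mapsto e^X$ is an analytic diffeomorphism of $\ft_n$ onto
$T_n^+$, definable in $\Rexp$.
\end{lemma}

\begin{proof}
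The principal matrix logarithm is analytic near every $M\in T_n^+$, and
$\log M$ is a real polynomial in $M$, so it lies in $\ft_n$. By the
functional calculus, $e^{\log M}=M$ and $\log e^X=X$ for $X\in\ft_n$.

For $X\in\ft_n$, we have $M=e^X$ if and only if there are real matrices $S$
invertible, $D$ diagonal and $U$ with $U^n=0$ and $DU=UD$, such that
\[
X=S(D+U)S^{-1},\qquad M=S\,e^D\Bigl(\sum_{j<n}U^j/j!\Bigr)S^{-1}.
\]
This is a first-order condition in $\Rexp$.
\end{proof}

That $\exp$ is a diffeomorphism in the next theorem goes back to Dixmier
\cite{Di}. Here it comes out of the proof.

\begin{theorem}\label{law}
Let $H$ be a connected torsion-free completely solvable Lie group. There is
an analytic group law $*$ on $\fh$, definable in $\Rexp$, such that
$\exp\colon(\fh,*)\to H$ is a Lie isomorphism.
\end{theorem}

\begin{proof}
By Lemma \ref{triangular} we may assume $\fh\subseteq\ft_n$. By Lemma
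\ref{log}, $X*Y=\log(e^Xe^Y)$ is an analytic group law on $\ft_n$, definable
in $\Rexp$, with inversion $X\mapsto-X$. The Campbell--Hausdorff formula
gives $X*Y\in\fh$ for small $X,Y\in\fh$, and by analyticity this holds for
all $X,Y\in\fh$. So $(\fh,*)$ is a simply connected Lie group with Lie
algebra $\fh$, whose one-parameter subgroups are the maps $t\mapsto tX$.

The identity of $\fh$ therefore integrates to a covering homomorphism
$(\fh,*)\to H$, and this homomorphism is $\exp$. If $\exp X=e$, then
$\exp(X/m)=e$ for all $m\geq1$, because $H$ is torsion-free. The kernel is
discrete, so $X=0$.
\end{proof}

\section{Definable solvable groups are compact modulo a torsion-free completely solvable subgroup}\label{nec}

Throughout this section we work in a fixed o-minimal expansion of the real
field, and we use Fact \ref{basic} freely. We first get rid of the non-real
eigenvalues.

\begin{lemma}\label{positive}
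Every definable solvable group $G$ has a definable connected completely
solvable normal subgroup $P$ with $G/P$ compact.
\end{lemma}

\begin{proof}
By Fact \ref{lie}, $\Ad(G^0)$ is upper triangular in some basis of
$\fg\otimes\CC$. The diagonal entries are definable homomorphisms
$\chi_1,\dots,\chi_n\colon G^0\to\CC^\times$. Let $Q$ be the kernel of
\[
\bigl(\chi_1/|\chi_1|,\dots,\chi_n/|\chi_n|\bigr)\colon G^0\to(S^1)^n.
\]
The image is a definable subgroup, hence closed, so $G^0/Q$ is compact. The
group $Q$ consists of the $g\in G^0$ for which $\Ad(g)$ has only positive
eigenvalues, so it is normal in $G$.

Put $P=Q^0$. It is definable and normal in $G$, and $G/P$ is compact because
$G/G^0$ and $Q/P$ are finite. If $X\in\fp$ and $\lambda$ is an eigenvalue of
$\ad X$, then $e^{t\lambda}>0$ for all $t\in\RR$, so $\lambda$ is real. By
Fact \ref{lie}, $P$ is completely solvable.
\end{proof}

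The next lemma is the main point of the proof.

\begin{lemma}\label{key}
Let $P$ be a definable connected completely solvable group that is not
abelian. Then $[P,P]$ contains a definable subgroup $A\cong\RR^k$, $k\geq1$,
that is normal in $P$.
\end{lemma}

\begin{proof}
Let $\fa$ be the smallest non-central member of a complete flag of ideals of
$\fp$. It is spanned by a central subspace and one non-central vector $Y$,
so it is an abelian ideal. Hence $(\ad Y)^2=0$ and
$\Ad(\exp tY)=1+t\ad Y$.

For $g\in P$ put $Z_g=\Ad(g)Y-Y\in\fa$. Since $\fa$ is abelian,
\[
\exp(tZ_g)=\exp(t\Ad(g)Y)\exp(-tY)=[g,\exp tY].
\]
As $P$ is connected, $\ker\Ad$ is central, so $[g,y]$ depends only on $g$
and $\Ad(y)$. Thus
\begin{equation}\label{formula}
z=\exp(tZ_g)\iff\exists y\in P\ \bigl(\Ad(y)=1+t\ad Y\ \text{ and }\ z=[g,y]\bigr).
\end{equation}
So each map $t\mapsto\exp(tZ_g)$ is definable and takes values in $[P,P]$.

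Let $V\subseteq\fa$ be the span of the $Z_g$. It is nonzero because $Y$ is
not central, and it is $\Ad(P)$-invariant because $\Ad(h)Z_g=Z_{hg}-Z_h$.
Choosing a basis of $V$ among the $Z_g$, we see that $\exp\colon V\to P$ is
a definable homomorphism with values in $[P,P]$. Its kernel is discrete and
definable, hence finite, hence zero. Take $A=\exp V$.
\end{proof}

\begin{example}
Let $P$ be the three-dimensional Heisenberg group modulo a lattice of its
center. If $P$ were definable, \eqref{formula} would define a covering of
the central circle by $\RR$, and with it an infinite discrete subset of
$\RR$.
\end{example}

The following corollary is known in greater generality (see \cite{BJO} and
\cite[Section 3]{Co}).

\begin{corollary}\label{derived}
If $P$ is a definable connected completely solvable group, then $[P,P]$ is
definable, connected and torsion-free.
\end{corollary}

\begin{proof}
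We use induction on $\dim P$, the abelian case being trivial. Otherwise take
$A$ as in Lemma \ref{key}. By induction the commutator subgroup $[P,P]/A$ of
$P/A$ has the three properties. So does $A$, and hence so does $[P,P]$.
\end{proof}

The subgroup that we are looking for need not be definable, so the last step
is pure Lie theory.

\begin{theorem}\label{necessity}
Every definable solvable group $G$ has a normal Lie subgroup $H$ that is
connected, torsion-free and completely solvable, with $G/H$ compact.
\end{theorem}

\begin{proof}
Take $P$ as in Lemma \ref{positive}. The group $N=[P,P]$ is normal in $G$,
and by Corollary \ref{derived} it is closed, connected and torsion-free. The
connected abelian Lie group $B=P/N$ equals $\fb/\Lambda$, where the discrete
subgroup $\Lambda$ is the kernel of its exponential map. Conjugation induces
a linear action of the compact group $G/P$ on $\fb$ that preserves
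$\Lambda$. Choose an invariant inner product, and let $W$ be the orthogonal
complement of the span $\RR\Lambda$. Then
\[
B=W\times(\RR\Lambda/\Lambda),
\]
where the first factor is $G$-invariant and the second is a torus.

Let $H$ be the preimage of $W$ in $P$. It is closed and normal in $G$. It is
connected and torsion-free because $N$ and $W$ are, and it is completely
solvable because $\fh\subseteq\fp$. Finally, $G/H$ is compact because $G/P$
and $P/H\cong\RR\Lambda/\Lambda$ are.
\end{proof}

\section{Extensions with compact quotient}\label{ext}

It remains to pass from $H$ to $G$ in Theorem \ref{law}. The splitting
needed for this is classical \cite{Iw}, and we include its reduction to Fact
\ref{iwasawa}.

\begin{lemma}\label{split}
Let $H$ be a connected torsion-free completely solvable normal Lie subgroup
of a Lie group $G$, with $G/H$ compact. Then $G=H\rtimes K$ for some compact
subgroup $K$.
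\end{lemma}

\begin{proof}
We use induction on $\dim H$. If $H$ is trivial, take $K=G$. Otherwise let
$\fa$ be the last nonzero term of the derived series of $\fh$; it is abelian
and $\Ad(G)$-invariant. By Theorem \ref{law}, $\exp\colon\fh\to H$ is a
diffeomorphism. So $A=\exp\fa$ is a closed normal vector subgroup of $G$,
and $H/A$ is torsion-free, since $\exp(mX)\in A$ with $m\geq1$ forces
$X\in\fa$. By induction $G/A=(H/A)\rtimes(L/A)$ with $L/A$ compact. By Fact
\ref{iwasawa}, $L=A\rtimes K$ with $K$ compact. Then $G=HK$ and
$H\cap K=A\cap K=\{e\}$.
\end{proof}

\begin{theorem}\label{main}
Let $G$ be a solvable Lie group, not necessarily connected. The following
conditions are equivalent.
\begin{enumerate}
\item Some group definable in $\Rexp$ is Lie isomorphic to $G$.
\item Some group definable in $\Ranexp$ is Lie isomorphic to $G$.
\item Some group definable in an o-minimal expansion of the real field is
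Lie isomorphic to $G$.
\item There is a normal Lie subgroup $H$ of $G$ that is connected,
torsion-free and completely solvable, with $G/H$ compact.
\end{enumerate}
\end{theorem}

\begin{proof}
We have $(1)\Rightarrow(2)\Rightarrow(3)$ because $\Ranexp$ is an o-minimal
expansion of $\Rexp$, and Theorem \ref{necessity} gives $(3)\Rightarrow(4)$.

Assume (4), and write $G=H\rtimes K$ as in Lemma \ref{split}. We argue as in
\cite[Fact 1.1]{COP}. Take a faithful real representation $\tau$ of $K$, and
identify $K$ with its image under $k\mapsto\tau(k)\oplus\Ad(k)|_{\fh}$. By
Fact \ref{compact}, $K$ is now an algebraic set of matrices, and
$\Ad(k)|_{\fh}$ is a block of the matrix $k$. So, with $*$ as in Theorem
\ref{law}, the manifold $\fh\times K$ and the smooth operation
\[
(X,k)\cdot(Y,l)=\bigl(X*\Ad(k)Y,\ kl\bigr)
\]
are definable in $\Rexp$. Since $k\exp(Y)k^{-1}=\exp(\Ad(k)Y)$, the smooth
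bijection $(X,k)\mapsto\exp(X)k$ carries this operation to the
multiplication of $G$. Hence $\fh\times K$ is a group definable in $\Rexp$
and Lie isomorphic to $G$, which is (1).
\end{proof}

\begin{remark}
A torsion-free compact Lie group is trivial, so if $G$ is torsion-free and
satisfies (4), then $G=H$ by Lemma \ref{split}. This recovers the
characterization at the end of \cite[Section 4]{COS}: a connected
torsion-free solvable Lie group satisfies (1)--(3) exactly when it is
completely solvable.
\end{remark}

\end{document}
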